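\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\sums}{\sideset{}{^*}\sum}
\newcommand{\bchi}{{\boldsymbol\chi}}
\newcommand{\fs}{\mathfrak s}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}

\begin{document}

\title[Binary Egyptian fractions with arbitrary numerator]{Mean Value Theorems for Binary Egyptian Fractions with Arbitrary Numerator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R(n;a)$ be the number of solutions of $\frac an=\frac1x+\frac1y$. For fixed $a$, Huang and Vaughan bounded the variance of $R(n;a)$ over $n\le N$. We replace their bound by an asymptotic formula which is uniform in the whole range $1\le a\le N$. In the same range we obtain an Erd\H os--Kac theorem with best possible error term, all the integer moments, and an asymptotic formula for the number of $n$ for which the equation is soluble. The threshold for solubility is $a=(\log N)^{\log 3}$.
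\end{abstract}

\maketitle

\section{Introduction}\label{s1}
\noindent Let $R(n;a)$ denote the number of solutions in positive integers of
\begin{equation}\label{eq}
\frac an=\frac1x+\frac1y .
\end{equation}
With an asterisk restricting a sum to integers coprime to $a$, put
\[
S(N;a)=\sums_{n\le N}R(n;a),\qquad V(N;a)=\sums_{n\le N}|R(n;a)-M(n;a)|^2,
\]
where
\[
M(n;a)=\frac1{\phi(a)}\sum_{\substack{\chi\bmod a\\ \chi^2=\chi_0}}\bar\chi(-n)\sum_{u|n^2}\chi(u).
\]
Huang and Vaughan \cite{HV1} found an asymptotic formula for $S(N;a)$ which is non-trivial for $a$ up to about $\sqrt N$. Their first moment estimates have been refined by Jia \cite{Ji} and by Xiao and Zhai \cite{XZ}. In \cite{HV2} they proved that
\[
V(N;a)\ll_a N\log^2N
\]
for fixed $a$, and this appears to be the only bound on record. Here we evaluate $V(N;a)$ for every $a\le N$. This is essentially the whole range, since $R(n;a)=0$ when $(n,a)=1$ and $a>n+1$. Throughout, $N$ is large.

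\begin{thm}\label{t1}
There are an absolute constant $\delta>0$ and polynomials $Q_a$ of degree at most $2$, with coefficients $O(a^{-5/4+\eps})$, such that uniformly for $1\le a\le N$
\begin{equation}\label{V1}
V(N;a)=2S(N;a)+NQ_a(\log N)+O(N^{1-\delta}/a).
\end{equation}
In the same range
\begin{equation}\label{V2}
V(N;a)=\Big(\kappa(a)+O\Big(\frac{a^{-1/4+\eps}}{\log N}\Big)\Big)S(N;a),
\end{equation}
where, with the primes taken in increasing order,
\[
\kappa(a)=\frac2{\phi(a)}\sum_{\substack{\chi\bmod a\\ \chi^2\ne\chi_0}}|L(1,\chi^2)|^2\prod_{p\nmid a}\frac{p-1}{p+1}\Big(1+\frac{2+4\Re\chi(p)}p+\frac1{p^2}\Big).
\]
We have $\kappa(a)=2+O(a^{-1/4+\eps})$. Also $\kappa(a)>0$ unless $a|24$, and in that case $V(N;a)=0$.
\end{thm}

The sum $S(N;a)$ is evaluated for $a\le N$ in Lemma \ref{lS}. In particular $V(N;a)\ll a^{-1}N\log^2(2N/a)$ with an absolute constant.

Huang and Vaughan deduced from their bound that $\log R(n;a)$ has a Gaussian limit law when $a$ is fixed. Our second theorem removes the restriction on $a$ and supplies a rate of convergence. Let $\Phi$ be the standard normal distribution function, and put
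\[
N^*=\frac{\phi(a)}aN,\qquad \ell=\log\Big(\frac{\phi(a)}a\log N\Big).
\]

\begin{thm}\label{t2}
Uniformly for $1\le a\le N$ and $t\ge0$,
\begin{multline}\label{EK1}
\frac1{N^*}\operatorname{card}\{n\le N:(n,a)=1,\ R(n;a)\le t\}\\
=\Phi\Big(\frac{\log(\phi(a)(t+1))-\ell\log3}{(\log3)\sqrt\ell}\Big)+O\Big(\frac1{\sqrt{\log\log N}}\Big),
\end{multline}
and
\begin{multline}\label{EK2}
\frac1N\operatorname{card}\{n\le N:R(n;a)\le t\}\\
=\Phi\Big(\frac{\log(a(t+1))-(\log3)\log\log N}{(\log3)\sqrt{\log\log N}}\Big)+O\Big(\frac{\log\log\log N}{\sqrt{\log\log N}}\Big).
\end{multline}
\end{thm}

The error in \eqref{EK1} is best possible, because $R(n;1)=d(n^2)$ takes a single value for $\gg N/\sqrt{\log\log N}$ squarefree $n\le N$. By \eqref{EK2}, the limit law of \cite{HV2} persists unchanged precisely when $\log a=o(\sqrt{\log\log N})$. The case $t=0$ shows that if $\log a=(\log3)(\log\log N+z\sqrt{\log\log N})$, then \eqref{eq} is soluble for a proportion $1-\Phi(z)+o(1)$ of the $n\le N$.

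The mean square of $R(n;a)$ is also found in \cite{HV2}, again for fixed $a$. When $a$ grows, a second main term appears.

\begin{thm}\label{t3}
For each integer $k\ge2$ there is $c=c(k)>0$ such that, uniformly for $1\le a\le N$,
\[
\sums_{n\le N}R(n;a)^k=\big(1+O((a\log N)^{-c})\big)\Big(\frac1{\phi(a)^k}\sums_{n\le N}d(n^2)^k+2^{k-1}S(N;a)\Big).
\]
\end{thm}

For $k=2$ the second term overtakes the first at $a=(\log N)^{6+o(1)}$.

Finally, let $A(N;a)$ be the number of $n\le N$ with $(n,a)=1$ for which \eqref{eq} is soluble. For fixed $a$ almost all $n$ coprime to $a$ are of this kind, and the exceptions are counted in \cite{HV3}. The two ranges below overlap, so every $a\le N$ is covered.

\begin{thm}\label{t4}
As $N\to\infty$ we have, uniformly in the ranges indicated,
\begin{align}
A(N;a)&\sim\sums_{n\le N}\Big(1-\exp\Big(-\frac{d(n^2)}{2\phi(a)}\Big)\Big)&&(a\le(\log N)^7),\label{A1}\\
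A(N;a)&\sim\tfrac12S(N;a)&&((\log N)^{3\log3+\eps}\le a\le N).\label{A2}
\end{align}
If $a=(\log N)^{\beta\log3}\le(\log N)^7$, then $A(N;a)=N(\log N)^{-q(\beta)+o(1)}$, where $q(\beta)$ is $0$ for $\beta\le1$, is $\beta\log\beta-\beta+1$ for $1\le\beta\le3$, and is $\beta\log3-2$ for $\beta\ge3$.
\end{thm}

The Dirichlet series that we use are those of \cite{HV1,HV2}. On their own they lose powers of $a$. The new ingredients in Theorems \ref{t1} and \ref{t3} are an elementary bound for the number of fractions with two essentially different representations, and an interpolation which carries this bound from $N\le a^{O(1)}$ to all $N$.

Theorems \ref{t2} and \ref{t4} have antecedents in work on divisors of $n$ in a residue class. There Erd\H os \cite{Er} found the threshold $(\log N)^{\log2}$, and de la Bret\`eche \cite{Br} obtained a Gaussian transition; see \cite{BFL} for the history. The idea of modelling the prime factors by random group elements comes from \cite{Er} and \cite{ER}, and our Lemma \ref{lP} is a variant of the Poisson law of Erd\H os and Hall \cite{EH}.

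We write $L=\log N$, $g(n)=d(n^2)$ and $G=(\mathbb Z/a\mathbb Z)^*$. The small positive numbers $\eps$ and $c$ may change from line to line. Implied constants may depend on $\eps$ and on the order of a moment, but never on $a$. The proofs of Theorems \ref{t2} and \ref{t4} use the Siegel--Walfisz theorem, so their constants are ineffective.

\section{Proof of Theorem \ref{t1}}\label{s2}
\noindent Let $(n,a)=1$. As in \cite{HV2}, the identity $(ax-n)(ay-n)=n^2$ shows that $R(n;a)$ counts the divisors $f$ of $n^2$ with $f\equiv-n\pmod a$. On writing $f/n=u/v$ in lowest terms we get
\begin{equation}\label{uv}
R(n;a)=\operatorname{card}\{(u,v):(u,v)=1,\ uv|n,\ a|u+v\}.
\end{equation}
Thus $R(n;a)$ is even when $a\ge3$. By orthogonality,
\begin{equation}\label{orth}
R(n;a)=\frac1{\phi(a)}\sum_{\chi\bmod a}\chi(-1)g_\chi(n),\qquad g_\chi(n)=\sum_{\substack{uv|n\\(u,v)=1}}\chi(u)\bar\chi(v),
\end{equation}
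and $M(n;a)$ is the contribution of the real characters. The function $g_\chi=g_{\bar\chi}$ is real and multiplicative, and $|g_\chi|\le g$.

We shall often use the following fact. For a fixed integer $\Delta\ne0$, the map $x\mapsto x^\Delta$, on $G$ or on its character group, has fibres of size
\begin{equation}\label{tors}
\le2|\Delta|^{\omega(a)}\ll a^\eps.
\end{equation}

\begin{lem}\label{lS}
Let $1\le a\le N$, $\Lambda=\log(2N/a)$, and
\[
\fs(a)=\frac3{\pi^2a}\prod_{p|a}\frac{p-1}{p+1},\qquad
\mathcal L=\begin{cases}L^2-2\log^2a&(a\le\sqrt N),\\ 2\log^2(N/a)&(a>\sqrt N).\end{cases}
\]
Then
\[
S(N;a)=\fs(a)N\mathcal L+O\big(a^{-1}N\Lambda(\log\log3a)^2\big)
\]
and $a^{-1-\eps}NL^2\ll S(N;a)\ll a^{-1}N\Lambda^2$.
\end{lem}

\begin{proof}
Following \cite{HV1}, write $f=mu^2$ and $n=muv$ with $m$ squarefree. Then $S(N;a)$ counts the triples with $muv\le N$, $(muv,a)=1$ and $a|u+v$. Those with $u=v$ occur only for $a\le2$, and there are $O(N)$ of them. If $v<u$, then $u>a/2$, so $mv\le2N/a$ and $mv^2\le N$. For such $m,v$ there are $N/(amv)+O(1+v/a)$ values of $u$. Hence
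\[
S(N;a)=\frac{2N}a\sums_{\substack{mv\le2N/a\\ mv^2\le N}}\frac{\mu^2(m)}{mv}+O\Big(\frac{N\Lambda}a\Big),
\]
which gives the upper bound.

Put $E=(\log\log3a)^2$. Since $\sum_{e|a}\mu^2(e)e^{-1}\log2e\ll E$, M\"obius inversion shows that for all $X\ge1$
\[
\sums_{v\le X}\frac1v=\frac{\phi(a)}a\log X+O(E),\qquad
\sums_{m\le X}\frac{\mu^2(m)}m=\frac6{\pi^2}\prod_{p|a}\frac p{p+1}\,\log X+O(E).
\]
By partial summation, the double sum is therefore $2a\fs(a)\mathcal A+O(E\Lambda)$, where $\mathcal A$ is the area of the region $\xi,\eta\ge0$, $\xi+\eta\le\Lambda$, $\xi+2\eta\le L$. As $\mathcal A=\mathcal L/4+O(\Lambda)$, the asymptotic formula follows. It gives the lower bound when $a\le\sqrt N$. When $a>\sqrt N$, the integers $n\equiv-1\pmod a$ show that $S(N;a)\ge\lfloor N/a\rfloor$, which suffices.
\end{proof}

In particular, for $a\le N$,
\begin{equation}\label{Scrude}
S(N;a)=\fs(a)NL^2+O(a^{-1+\eps}NL).
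\end{equation}
Also $S(X;a)\ll a^{-1}X\log^22X$ for all $X\ge1$, since the sum vanishes for $X<a-1$.

The next lemma is the main arithmetical input.

\begin{lem}\label{lO}
When $3\le a\le X$,
\[
\sums_{n\le X}R(n;a)(R(n;a)-2)\ll X^{1+\eps}a^{-5/4}.
\]
\end{lem}

\begin{proof}
We first show that, for any $X\ge1$,
\begin{equation}\label{short}
\sums_{n\le X}R(n;a)(R(n;a)-2)\ll X^{2+\eps}a^{-3}.
\end{equation}
By the divisor bound it suffices to count the $n$ with $R(n;a)\ge4$. For such $n$, \eqref{eq} has solutions $(x,y)$ and $(x',y')$ with $x<x'\le y'<y$. Put $h=x'-x$. Since $(n,a)=1$, there is a positive integer $l$ with $x'+y'=la$ and $x'y'=ln$. Now $h/(xx')=1/y'-1/y<1/y'$, so $hy'<x'^2$. As $y'\ge la/2$ and $x'\le2X/a$, we obtain
\[
hl<8X^2/a^3.
\]
The number $f=ax-n$ divides $n^2$ and is coprime to $a$, so $f|x^2$. Moreover $lf=x'^2-lah$, whence
\[
x(x'+h)=x'^2-h^2\equiv h(la-h)\pmod f.
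\]
Thus $f$ divides $h^2(la-h)^2$, which is non-zero. So $h$ and $l$ leave $O(X^\eps)$ choices for $f$, and these three numbers determine $x'$ and $n$. This proves \eqref{short}.

The sum in the lemma counts the $n\le X$ together with two pairs $(u,v)$, $(u',v')$ as in \eqref{uv}, where $(u',v')$ is neither $(u,v)$ nor $(v,u)$. Let $A=(u,u')$, $B=(u,v')$, $C=(v,u')$, $D=(v,v')$. These are pairwise coprime, and we may write
\[
u=ABr,\quad v=CDs,\quad u'=ACt,\quad v'=BDw.
\]
Then $m=[uv,u'v']=ABCDrstw$ divides $n$. The integers $uv'-u'v$ and $uu'-vv'$ are non-zero multiples of $a$. On removing the factors $AD$ and $BC$ we find that
\begin{equation}\label{two}
B^2rw-C^2st\quad\text{and}\quad A^2rt-D^2sw\quad\text{are non-zero multiples of }a.
\end{equation}

Divide the eight variables into dyadic ranges, so that
\[
rs\asymp P,\quad tw\asymp Q,\quad BC\asymp Y,\quad AD\asymp Z,\quad m\asymp W=PQYZ.
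\]
There are $O(X^\eps)$ such boxes, and each octuple arises from $O(X/W)$ values of $n$. So it suffices to show that a box contains $O(X^\eps Wa^{-5/4})$ octuples. When $W\le a^{7/4}$ this follows from \eqref{short} applied to the integers $m\ll W$. Suppose then that $W>a^{7/4}$.

We note that a congruence $x\equiv by\pmod a$ has $O(1+X_1X_2/a)$ coprime solutions with $X_1\le x<2X_1$ and $X_2\le y<2X_2$. Indeed the fractions $x/y$ lie in $(0,2X_1/X_2)$ and are at least $a/(4X_2^2)$ apart.

Suppose first that $Q\ge a^{1/4}$. The sizes of $u$ and $v$ are fixed by the box, and the larger is at least $a/2$. So the condition $a|u+v$ leaves $O(PYZ/a)$ pairs $(u,v)$, each with $O(X^\eps)$ factorisations. The congruence $ACt+BDw\equiv0\pmod a$ then has $O(1+Q/a)=O(Qa^{-1/4})$ coprime solutions $(t,w)$. This gives the required bound. The case $P\ge a^{1/4}$ is symmetrical.

Finally suppose that $P,Q<a^{1/4}$. Then $YZ>a^{5/4}$. By \eqref{two} we have $a\ll Y^2PQ$ and $a\ll Z^2PQ$, so $Y,Z\gg a^{1/4}$. Fix $r,s,t,w$. By \eqref{two} and \eqref{tors}, each of $B/C$ and $A/D$ lies in $O(a^\eps)$ classes modulo $a$. Hence the number of octuples is
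\[
\ll a^\eps PQ\Big(1+\frac Ya\Big)\Big(1+\frac Za\Big)=a^\eps W\Big(\frac1{YZ}+\frac1{aY}+\frac1{aZ}+\frac1{a^2}\Big)\ll Wa^{-5/4+\eps}.\qedhere
\]
\end{proof}

For a $k$-tuple $\bchi=(\chi_1,\dots,\chi_k)$ of characters modulo $a$ and $e\in\{-1,0,1\}^k$, write $\bchi^e=\prod\chi_i^{e_i}$. Let $\mathcal E(\bchi)$ be the set of $e$ with $\bchi^e=\chi_0$.

\begin{lem}\label{lD}
For each $k\ge1$ there are $b\ge1$ and $\delta>0$, depending only on $k$, such that when $X\ge a^b$
\[
\sums_{n\le X}g_{\chi_1}(n)\cdots g_{\chi_k}(n)=XP_\bchi(\log X)+O(a^{-k-1}X^{1-\delta}).
\]
Here $P_\bchi$ is a polynomial of degree less than $|\mathcal E(\bchi)|$ with coefficients $O(a^\eps)$.
\end{lem}

\begin{proof}
For $p\nmid a$ we have $\prod_i g_{\chi_i}(p)=\sum_e\bchi^e(p)$. So the generating Dirichlet series is
\[
F(s)=H(s)\prod_eL(s,\bchi^e),
\]
where $H$ is holomorphic and bounded for $\sigma\ge\frac34$, uniformly in $a$ and $\bchi$. For every character $\psi$ modulo $a$, partial summation with the series cut at $a(|t|+2)$ gives
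\[
L(s,\psi)\ll(a(|t|+2))^{\max(1-\sigma,0)+\eps}(1+|s-1|^{-1})\qquad(\tfrac34\le\sigma\le2).
\]
Put $J=3^k$. Apply Perron's formula with height $T=X^{1/(2J)}$ and move the path to $\sigma=1-1/(2J)$. On the new path $F(s)\ll(aT)^{1/2+\eps}$, so the total error is $O(aX^{1-1/(5J)})$. We may therefore take $\delta=1/(10J)$ and $b=10(k+2)J$. The pole at $s=1$ has order at most $|\mathcal E(\bchi)|$. The bound for the coefficients follows on writing the residue as an integral over a circle of small fixed radius about $1$.
\end{proof}

We can now prove the theorem. If neither $\chi_1$ nor $\chi_2$ is real, then $|\mathcal E(\chi_1,\chi_2)|$ is $3$ when $\chi_2\in\{\chi_1,\bar\chi_1\}$ and is $1$ otherwise. So by \eqref{orth} and Lemma \ref{lD} with $k=1,2$, there are absolute constants $b,\delta$ and a polynomial $Q_a(x)=q_2x^2+q_1x+q_0$ such that
\begin{equation}\label{large}
V(X;a)-2S(X;a)=XQ_a(\log X)+O(a^{-2}X^{1-\delta})\qquad(X\ge a^b).
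\end{equation}
On the other hand $M(n;a)\ll X^\eps/a$ for $n,a\le X$, by \eqref{tors}. Since
\[
(R-M)^2-2R=R(R-2)-2RM+M^2,
\]
Lemmas \ref{lS} and \ref{lO} give
\begin{equation}\label{small}
V(X;a)-2S(X;a)\ll X^{1+\eps}a^{-5/4}\qquad(3\le a\le X).
\end{equation}
Let $a\ge3$, and compare \eqref{large} with \eqref{small} at $X=a^b,a^{2b},a^{3b}$. We find that $Q_a(jb\log a)\ll a^{-5/4+\eps}$ for $j=1,2,3$. By Lagrange interpolation,
\[
q_0,q_1,q_2\ll a^{-5/4+\eps},
\]
and this is trivial for $a\le2$.

When $N\ge a^b$, \eqref{V1} follows from \eqref{large}. When $N<a^b$, both $V(N;a)-2S(N;a)$ and $NQ_a(L)$ are $O(Na^{-5/4+\eps})$, so \eqref{V1} holds with a smaller $\delta$. In both cases
\[
V(N;a)=2S(N;a)+q_2NL^2+O(a^{-5/4+\eps}NL).
\]
By \eqref{Scrude} and the lower bound in Lemma \ref{lS}, this gives \eqref{V2} with
\[
\kappa(a)=2+q_2/\fs(a)=2+O(a^{-1/4+\eps}).
\]

To identify $\kappa(a)$, fix $a$ and let $N\to\infty$. Only the pairs $(\chi,\chi)$ and $(\chi,\bar\chi)$ contribute to the term $NL^2$ in $V(N;a)$. Summing geometric series in $g_\chi(p^j)=\sum_{|i|\le j}\chi(p)^i$ shows that
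\[
\sums_n\frac{g_\chi(n)^2}{n^s}=L(s,\chi_0)L(s,\chi^2)L(s,\bar\chi^2)\prod_{p\nmid a}\Big(1+\frac{2+4\Re\chi(p)}{p^s}+\frac1{p^{2s}}\Big).
\]
Since $\sum_p\chi(p)/p$ converges, the coefficient of $(s-1)^{-3}$ is
\[
c_\chi=\frac{\phi(a)^3}{a^3}|L(1,\chi^2)|^2\prod_{p\nmid a}\Big(1-\frac1p\Big)^2\Big(1+\frac{2+4\Re\chi(p)}p+\frac1{p^2}\Big)>0.
\]
Thus $\kappa(a)\fs(a)=\phi(a)^{-2}\sum_{\chi^2\ne\chi_0}c_\chi$. As $\fs(a)=\frac12\phi(a)^2a^{-3}\prod_{p\nmid a}(1-p^{-2})$, this is the stated formula. All characters modulo $a$ are real exactly when $a|24$, and the proof is complete.

\section{Proof of Theorem \ref{t2}}\label{s3}
\noindent Suppose first that $a>L^7$. At most
\[
\sum_{d|a}S(N/d;a/d)\ll d(a)NL^2/a\ll N/L
\]
integers $n\le N$ have $R(n;a)>0$. The values of $\Phi$ in the theorem are $1+O(L^{-c})$, so both formulae hold. For the rest of this section we assume that $a\le L^7$. Note that $\ell=\log L+O(\log\log L)$.

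We shall compare $R(n;a)$ with
\[
\lambda(n)=g(n)/\phi(a).
\]
The distribution of $\lambda$ is found by the method of R\'enyi and Tur\'an \cite{RT}.

\begin{lem}\label{lB}
Uniformly in $x$, the number of $n\le N$ with $(n,a)=1$ and $g(n)\le3^{\ell+x\sqrt\ell}$ is $N^*(\Phi(x)+O(\ell^{-1/2}))$.
\end{lem}

\begin{proof}
Let $|\theta|\le1$ and $z=e^{i\theta}$. The Dirichlet series of $\chi_0(n)g(n)^{i\theta/\log3}$ has the form $\zeta(s)^z\sum b_mm^{-s}$, and its Euler product shows that $\sum|b_m|m^{-3/4}\ll a^\eps\ll L^{1/4}$. By Selberg's theorem \cite[Theorem 7.18]{MV}, the sum of its coefficients up to $N$ is
\[
\frac{NL^{z-1}}{\Gamma(z)}\sum_m\frac{b_m}m+O\Big(NL^{\Re z-2}\sum_m\frac{|b_m|(\log3m)^3}m\Big).
\]
This equals $N^*(H(\theta)e^{(z-1)\ell}+O(L^{-1/2}))$, where
\[
H(\theta)=\frac1{\Gamma(z)}\prod_{p\nmid a}\Big(1-\frac1p\Big)^z\sum_{j\ge0}\frac{(2j+1)^{i\theta/\log3}}{p^j}=1+O(|\theta|).
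\]
So the characteristic function $\psi$ of $\log g(n)/\log3-\ell$, over the $n\le N$ coprime to $a$, satisfies
\[
\psi(\theta)-e^{-\ell\theta^2/2}\ll(|\theta|+\ell|\theta|^3)e^{-\ell\theta^2/3}+L^{-1/2}.
\]
For $|\theta|\le L^{-2}$ we use instead the trivial bound $O(L|\theta|)$. The Berry--Esseen inequality now bounds the discrepancy by
\[
\ll\ell^{-1/2}+\int_{-1}^1|\psi(\theta)-e^{-\ell\theta^2/2}|\frac{d\theta}{|\theta|}\ll\ell^{-1/2}.\qedhere
\]
\end{proof}

Let $\xi_1,\dots,\xi_K$ be independent and uniformly distributed in $G$, and write $\xi^e=\prod\xi_i^{e_i}$. For a non-empty set $U\subseteq G$ with $U=U^{-1}$, put
\[
Z_U=\tfrac12\operatorname{card}\{e\in\{-1,0,1\}^K:e\ne0,\ \xi^e\in U\},\qquad \mu_U=\frac{3^K|U|}{2\phi(a)}.
\]
Each $\xi^e$ with $e\ne0$ is uniformly distributed, so $\E Z_U\le\mu_U$.

\begin{lem}\label{lP}
For fixed $j\ge1$, with $Z=Z_U$ and $\mu=\mu_U$,
\[
\E\,Z(Z-1)\cdots(Z-j+1)=\mu^j+O\big(a^\eps(1-3^{-j})^K(\mu+\mu^j)\big).
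\]
\end{lem}

\begin{proof}
Consider the $j\times K$ matrices with entries in $\{-1,0,1\}$ whose rows are non-zero and distinct up to sign. The left side is $2^{-j}$ times the sum, over these matrices, of the probability that $\xi^e\in U$ for every row $e$.

If all $j$ unit vectors occur among the columns, then the row conditions hold and the probability is $(|U|/\phi(a))^j$. There are $3^{jK}+O((3^j-1)^K)$ such matrices, and they give the main term.

For any other matrix, of rank $r$ say, choose a non-zero $r\times r$ minor $\Delta$ and fix the $\xi_i$ outside its columns. The values of $\xi^e$ on its rows determine the $\Delta$th powers of the remaining $\xi_i$. By \eqref{tors} the probability is $O(a^\eps(|U|/\phi(a))^r)$. It is thus enough to show that there are $O((3^r-1)^K)$ of these matrices.

For $r=j$ we have just seen this. If $r<j$, the columns span one of $O(1)$ subspaces of dimension $r$. On that subspace some $r$ coordinates determine the others linearly, so it has at most $3^r$ points in $\{-1,0,1\}^j$. If it had exactly $3^r$, each other coordinate would be a linear form mapping $\{-1,0,1\}^r$ into $\{-1,0,1\}$. Such a form is zero or is plus or minus a coordinate, contrary to the row conditions. So there are at most $3^r-1$ choices for each column.
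\end{proof}

To apply this to integers, put
\[
y=\exp(L^{1/1000}),\qquad Y=\exp(L^{1/500}),\qquad\rho=1+L^{-20}.
\]
Take $n_0\le Y$, coprime to $a$ and with no prime factor exceeding $y$, and take $K\ge0$ distinct intervals of the form $(y\rho^i,y\rho^{i+1}]$ with $i\ge0$. Form the set of all $n=n_0p_1\cdots p_K$ with one prime from each interval. If this set lies in $[1,N]$, we call it a \emph{cell}. The cells are disjoint, and those with a given $n_0$ contain at most $N/n_0$ integers in all. On a cell, $\lambda(n)$ has the constant value $\lambda=3^Kg(n_0)/\phi(a)$. We call $n_0$ \emph{regular} if the divisors of $n_0^2$ are distinct modulo $a$.

\begin{lem}\label{lC}
{\rm(i)} All but $O(NL^{-18})$ of the $n\le N$ coprime to $a$ lie in cells.

{\rm(ii)} For $n$ chosen uniformly in a cell, $(p_1,\dots,p_K)$ takes each value in $G^K$ with probability $(1+O(L^{-19}))\phi(a)^{-K}$.

{\rm(iii)} We have $\sum g(n_0)/n_0\ll L^{1/100}$. If $a\ge L^{1/2}$, then the irregular $n_0$ contribute $O(L^{-1/15})$ to this sum.
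\end{lem}

\begin{proof}
(i) By Rankin's method, the number of $n\le N$ whose $y$-smooth part exceeds $Y$ is at most
\[
NY^{-1/\log y}\prod_{p\le y}(1-p^{-1+1/\log y})^{-1}\ll NL^{-20}.
\]
The number with two prime factors, equal or not, in one interval is
\[
\ll\sum_{y<p\le N}\frac Np\sum_{p\le p'<\rho p}\frac1{p'}\ll NL^{-20}\log L.
\]
Any other $n$ outside the cells exceeds $N\rho^{-L}$, since $K\le L$.

(ii) We have $a\le(\log y)^{7000}$. By the Siegel--Walfisz theorem, the primes in each interval are equidistributed in $G$ with relative error $O(L^{-20})$. Again $K\le L$.

(iii) The whole sum is $O((\log Y)^3)$. If $n_0$ is irregular, cancel the common factor of two congruent divisors of $n_0^2$. Write the resulting integers as $bh^2>b'h'^2$ with $b,b'$ squarefree. Then $bhb'h'|n_0$ and $bh^2>a$, so one of $b,h$ exceeds $a^{1/3}$. Given the other three variables, this one lies in $O(a^\eps)$ classes modulo $a$. Hence $\sum1/n_0\ll a^{-1/3+\eps}(\log Y)^5$ over the irregular $n_0$. Since $\sum_{n\le Y}g(n)^2/n\ll(\log Y)^9$, Cauchy's inequality gives the bound $a^{-1/6+\eps}(\log Y)^7\ll L^{-1/15}$.
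\end{proof}

Fix a cell. By (ii), we may replace the $p_i$ by the $\xi_i$ at the cost of a factor $1+O(L^{-19})$ in any probability. Let $U_i$ be the set of classes which have at least $i$ representations as $-u\bar v$ with $uv|n_0$ and $(u,v)=1$. Then $U_i=U_i^{-1}$, and by \eqref{uv} the value of $R(n;a)$ becomes
\begin{equation}\label{model}
R=R(n_0;a)+2\sum_iZ_{U_i},\qquad\text{while}\qquad\lambda=2\sum_i\mu_{U_i}.
\end{equation}
If $n_0$ is regular, only $U_1$ occurs. If also $a\ge3$, then $R(n_0;a)=0$, because it is even and at most $1$.

Now discard the integers outside the cells, the cells with $g(n)<L$ or $g(n_0)>L^{1/3}$, and, when $a\ge L^{1/2}$, the cells with irregular $n_0$. By Lemmas \ref{lB} and \ref{lC} this removes $O(N^*\ell^{-1/2})$ integers. In the remaining cells $3^K\ge L^{2/3}$, so Lemma \ref{lP} with $j=1,2$ gives
\[
\E|Z_U-\mu_U|\ll\mu_U^{1/2}+\mu_UL^{-c}.
\]
When $a<L^{1/2}$, every $\mu_{U_i}$ in \eqref{model} is $\gg L^{1/6}$, and $R(n_0;a)\le g(n_0)\le\lambda L^{-1/6}$. When $a\ge L^{1/2}$, we have $R=2Z_{U_1}$. In both cases
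\[
\E R\ll\lambda,\qquad\E|R-\lambda|\ll\lambda^{1/2}+\lambda L^{-c}.
\]
Since $R$ is an integer, the first bound gives $\PP(R>t)\ll\lambda/(t+1)$. The second gives $\PP(R\le t)\ll\lambda^{-1/2}+L^{-c}$ when $\lambda\ge2(t+1)$. Hence the proportion of the cell on which exactly one of $R(n;a)\le t$ and $\lambda(n)\le t+1$ holds is
\[
\ll\exp\Big(-\frac12\Big|\log\frac\lambda{t+1}\Big|\Big)+L^{-c}.
\]
By Lemma \ref{lB}, $\log\lambda(n)$ lies in any given unit interval for $O(N^*\ell^{-1/2})$ of the $n\le N$ coprime to $a$. Summing over the cells, we may therefore replace $R(n;a)\le t$ by $\lambda(n)\le t+1$ with a total error $O(N^*\ell^{-1/2})$. Another application of Lemma \ref{lB} gives \eqref{EK1}.

For \eqref{EK2}, sort the $n$ according to $d=(n,a)$ and apply \eqref{EK1} to $N/d$ and $a/d$. The resulting value of $\Phi$ has weight $\phi(a/d)/a$, and it differs from the one in \eqref{EK2} by $O((\log d+\log\log L)/\sqrt{\log L})$. The weights sum to $1$, and
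\[
\sum_{d|a}\frac{\phi(a/d)}a\log d=\sum_{p^j|a}\frac{\log p}{p^j}\ll\log\log L.
\]
This proves Theorem \ref{t2}.

\section{Proof of Theorem \ref{t3}}\label{s4}
\noindent Put
\[
D(X)=\sums_{n\le X}\big(R(n;a)^k-2^{k-1}R(n;a)-\phi(a)^{-k}g(n)^k\big).
\]
Lemma \ref{lO} and the divisor bound give
\begin{equation}\label{Dsmall}
D(X)\ll X^{1+\eps}a^{-5/4}\qquad(3\le a\le X).
\end{equation}
By \eqref{orth} and Lemma \ref{lD}, there are a constant $b$ and a polynomial $P$ such that $D(X)=XP(\log X)+O(a^{-2}X)$ for $X\ge a^b$. The terms of $P$ of degree at least $3$ come from $\phi(a)^{-k}\sum\pm P_\bchi$, summed over $\bchi\ne(\chi_0,\dots,\chi_0)$. For these tuples $|\mathcal E(\bchi)|\le2\cdot3^{k-1}$. Indeed, if $\chi_i\ne\chi_0$ and the other coordinates of $e$ are fixed, then at most two values of $e_i$ are possible.

Let $2\le r\le k$ and $j\ge3^{r-1}$. If $P_\bchi$ has a term of degree $j$, then $|\mathcal E(\bchi)|>3^{r-1}$, so $\mathcal E(\bchi)$ contains $r$ linearly independent vectors. Choose a non-zero $r\times r$ minor of these vectors and fix the $k-r$ characters outside its columns. By \eqref{tors} we see that there are $O(a^{k-r+\eps})$ such tuples. So the coefficient of degree $j$ in $P$ is $O(a^{-r+\eps})$.

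In particular the terms of degree at least $3$ are $O(a^{-2+\eps})$ at $X=a^b,a^{2b},a^{3b}$. Comparison with \eqref{Dsmall} at these points shows, as in \S\ref{s2}, that the three lowest coefficients are $O(a^{-5/4+\eps})$. Using \eqref{Dsmall} again when $N<a^b$, we obtain for all $a\le N$
\begin{equation}\label{Dbound}
D(N)\ll Na^\eps\Big(a^{-5/4}L^2+\sum_{2\le r<k}a^{-r}L^{3^r-1}+a^{-k}L^{2\cdot3^{k-1}-1}\Big).
\end{equation}

We need a lower bound for the main term. Let $T(X)=\sum_{n\le X}g(n)^k$, which is $\asymp X(\log2X)^{3^k-1}$, and let $T^*(X)$ be the same sum restricted to $(n,a)=1$. Put $w=\sum_{d|a^\infty}g(d)^kd^{-1/2}$, so that $w\ll a^\eps$. Splitting at $d=d_0$ gives
\[
T(N)=\sum_{d|a^\infty}g(d)^kT^*(N/d)\le wd_0^{1/2}T^*(N)+O(wd_0^{-1/2}T(N)).
\]
With $d_0$ a large constant multiple of $w^2$, we obtain $T^*(N)\gg a^{-\eps}T(N)$. By this and Lemma \ref{lS}, the main term in the theorem is
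\[
\gg Na^{-\eps}(a^{-1}L^2+a^{-k}L^{3^k-1}).
\]

For each term $a^{-\alpha}L^j$ in \eqref{Dbound} we have $1<\alpha\le k$, and by convexity the point $(\alpha,j)$ lies strictly below the chord joining $(1,2)$ to $(k,3^k-1)$. The same is true of $(\alpha-c,j+c)$ for small $c>0$. Hence
\[
a^{-\alpha}L^j\le(aL)^{-c}\max(a^{-1}L^2,\,a^{-k}L^{3^k-1}),
\]
and the theorem follows.

\section{Proof of Theorem \ref{t4}}\label{s5}
\noindent For an even integer $R\ge0$, the indicator of $R>0$ lies between $R/2-R(R-2)/8$ and $R/2$. When $a>L^7$, Theorem \ref{t3} and Lemma \ref{lS} give
\[
\sums_{n\le N}R(n;a)(R(n;a)-2)\ll\phi(a)^{-2}NL^8+o(S(N;a))=o(S(N;a)).
\]
This proves \eqref{A2} for such $a$. From now on $a=L^{\beta\log3}\le L^7$. Let $W$ be the sum in \eqref{A1}, so that
\[
W\asymp\sums_{n\le N}\min(1,\lambda(n)).
\]

We begin with the size of $W$. Put $z=\min(3,\max(1,\beta))$, so that $q=q(\beta)=\beta\log z-z+1$. We use the standard estimate
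\begin{equation}\label{mean}
\sum_{m\le X}g(m)^\theta\ll X(\log2X)^{3^\theta-1}\qquad(0\le\theta\le2).
\end{equation}
With $3^\theta=z$ we have $\min(1,\lambda)\le\lambda^\theta$, and so $W\le NL^{-q+o(1)}$. In the same way, the cells with a given $n_0$ contribute
\begin{equation}\label{tilt}
\le\frac{g(n_0)}{n_0}NL^{-q+o(1)}
\end{equation}
to the sum of $\min(1,\lambda(n))$, uniformly in $n_0$.

For a lower bound, let $K=\lfloor z\log L\rfloor$, and let $m$ run over the products of $K$ distinct primes in $(L^7,N^{1/(3K)}]$. By Mertens' theorem,
\[
\sum\frac1m\ge\frac{((1+o(1))\log L)^K}{K!}=L^{z-z\log z+o(1)}.
\]
So there are at least $NL^{z-1-z\log z+o(1)}$ integers $n=mp$ with $N/(2m)<p\le N/m$. Each is coprime to $a$ and has $\min(1,\lambda(n))\ge L^{(z-\beta)\log z}$. Therefore
\begin{equation}\label{W}
W=NL^{-q+o(1)}.
\end{equation}

Next we prove \eqref{A1}. By Lemma \ref{lB}, almost all $n\le N$ coprime to $a$ have $g(n)\ge L$. When $a<L^{1/2}$ this shows that $W\sim N^*$, and $A(N;a)\sim N^*$ by Theorem \ref{t2}. So suppose that $a\ge L^{1/2}$. The same remark now gives
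\[
W\gg N^*L^{1/2}/a.
\]
The integers outside the cells are therefore $o(W)$ in number. So are those in cells with $R(n_0;a)>0$, since their number is at most
\[
N\sums_{n_0\le Y}\frac{R(n_0;a)}{n_0}\ll\frac{N(\log Y)^3}a.
\]
On any other cell $\PP(R>0)\le\min(1,\lambda)$, by \eqref{model}. Hence the cells with irregular $n_0$ contribute $o(W)$ to both sides of \eqref{A1}, by \eqref{tilt}, \eqref{W} and Lemma \ref{lC}(iii). The cells with $3^K<L^{1/4}$ are negligible too, since the sum of $\lambda(n)$ over them is $O(NL^{1/4+1/100}/\phi(a))$.

In the cells that remain, $R=2Z$ with $Z=Z_{U_1}$, and $\mu=\mu_{U_1}=\lambda/2$. By Lemma \ref{lP}, for each fixed $j$,
\[
\E\,Z(Z-1)\cdots(Z-j+1)=\mu^j+o(\mu+\mu^j)
\]
uniformly in these cells. We claim that $\PP(Z>0)\sim1-e^{-\mu}$ uniformly. It suffices to check this along any sequence of cells, with $N\to\infty$, on which $\mu$ has a limit in $[0,\infty]$. If the limit is $0$, use
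\[
\E Z-\tfrac12\E Z(Z-1)\le\PP(Z>0)\le\E Z.
\]
If it is $\infty$, use Chebyshev's inequality. Otherwise the factorial moments converge to those of a Poisson law, and so $Z$ converges to that law. This proves the claim. Summing over the cells gives \eqref{A1}, and \eqref{W} gives the last assertion of the theorem.

It remains to prove \eqref{A2} when $3+\eps\le\beta\le7/\log3$. For $1<\theta\le2$ we have $1-e^{-\lambda/2}=\lambda/2+O(\lambda^\theta)$. By \eqref{mean},
\[
\sums_{n\le N}\lambda(n)^\theta\le NL^{3^\theta-1-\theta\beta\log3+o(1)}.
\]
The exponent equals $-q$ at $\theta=1$, and its derivative there is $(3-\beta)\log3<0$. So for $\theta$ close enough to $1$ in terms of $\eps$, this sum is $o(W)$. Finally, apply Lemma \ref{lD} to the series $L(s,\chi_0)^3/L(2s,\chi_0)$. Together with \eqref{Scrude}, it gives
\[
\sums_{n\le N}\lambda(n)=\fs(a)NL^2+O(a^{-1+\eps}NL)\sim S(N;a).
\]
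Hence $A(N;a)\sim W\sim\frac12S(N;a)$, which completes the proof.

\bigskip
We close with two remarks on error terms. For fixed $a$ we have not improved the exponent $35/54$ in the mean square formula of \cite{HV2}, which rests on moments of $L$-functions. Also, we do not know the best exponent in Lemma \ref{lO}. It cannot exceed $3/2$. Indeed, for $a=b(b+2)$ and $n=(b+1)(b^2+b-1)\sim a^{3/2}$, both $(1,n)$ and $(b+1,b^2+b-1)$ are counted in \eqref{uv}, so that $R(n;a)\ge4$.

\end{document}
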